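\documentclass[a4paper,12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\MVal}{\mathbf{MVal}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\title{Sharp Lipschitz Estimates for Minkowski Endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\footnotesize\noindent{\bf Abstract.}
Dorrek proved that a Minkowski endomorphism $\Phi$ in $\R^n$ has Lipschitz constant at most $C_n\,w(\Phi B^n)$, with an unspecified $C_n$. It is shown that, for bodies with a common Steiner point, the optimal constant is exactly $n-\frac32$ in every dimension. This also determines how far an endomorphism can be from weakly monotone. For arbitrary pairs of bodies the optimal constant is shown to lie between $n-1$ and $n+5$. Finally, Dorrek's theorem is extended to all continuous, translation invariant and $SO(n)$-equivariant Minkowski valuations, homogeneous or not: each is Lipschitz continuous on bounded sets.
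\end{quote}

\section{Introduction}

We write $\K^n$ for the set of nonempty compact convex subsets of $\R^n$, where $n\ge3$, and $\delta_H$ for the Hausdorff distance. This article is about quantitative continuity of the maps of $\K^n$ that respect Minkowski addition and rotations. Their study goes back to Schneider \cite{Sch74a,Sch74b}.

\begin{definition*}
A map $\Phi:\K^n\to\K^n$ is a \emph{Minkowski endomorphism} if it is continuous and translation invariant, commutes with $SO(n)$, and satisfies $\Phi(K+L)=\Phi K+\Phi L$.
\end{definition*}

Kiderlen \cite{Kid} showed that such a map acts on support functions $h_K$ by convolution with a distribution. Dorrek \cite{Dor} proved that this distribution is always a measure. Below, $w$ is the mean width, so that the unit ball has $w(B^n)=2$.

\begin{theorem}[\cite{Kid,Dor}]\label{thm:dorrek}
There is a constant $C_n$ such that every Minkowski endomorphism $\Phi$ has Lipschitz constant $c_\Phi\le C_n\,w(\Phi B^n)$. Moreover, $h_{\Phi K}=h_K*\mu$ for a unique centered zonal signed measure $\mu$, called the generating measure of $\Phi$.
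\end{theorem}

From now on $C_n$ is the least such constant. To our knowledge, even its order of growth has not been determined before. Being translation invariant, $\Phi$ is determined by its values on bodies whose Steiner point is the origin. On this class we find the exact constant.

\begin{theorem}\label{thm:sharp}
If $\Phi$ is a Minkowski endomorphism and $K,L\in\K^n$ have the same Steiner point, then
\[
\delta_H(\Phi K,\Phi L)\le\Big(n-\frac32\Big)\,w(\Phi B^n)\,\delta_H(K,L).
\]
If $\Phi$ is even, that is, $\Phi(-K)=\Phi K$ for all $K$, this holds for all $K,L\in\K^n$. For every $n\ge3$ the constant $n-\frac32$ is best possible, even among even $\Phi$ and origin symmetric $K,L$.
\end{theorem}

The inequality follows by testing with bodies of revolution, as in \cite{Dor}, and the constant can be traced in Dorrek's computation. The new assertion is that nothing is gained by testing with all other convex bodies. To prove it, we start from the kernel of the cosine transform, subtract a large absolutely continuous measure, and put the same mass back on many parallel subspheres.

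An endomorphism is \emph{weakly monotone} if it preserves inclusions between bodies with Steiner point at the origin. By \cite{Kid}, this happens exactly when $\mu$ is non-negative up to a linear density. In the plane it always happens \cite{Sch74b}. For $n\ge3$, counterexamples were found by Dorrek \cite{Dor} and, with quadratic kernels, by Brauner and Ortega-Moreno \cite{BOM2}. Theorem \ref{thm:sharp} gives the exact extent of this failure.

\begin{corollary}\label{cor:monotone}
If $\Phi$ is a Minkowski endomorphism and $K\subseteq L$ have the same Steiner point, then
\[
\Phi K\subseteq\Phi L+\frac{n-2}{2}\,w(\Phi B^n)\,\delta_H(K,L)\,B^n .
\]
The constant $\frac{n-2}{2}$ is best possible for every $n\ge3$.
\end{corollary}

Without the condition on Steiner points, the constant $n-\frac32$ is no longer valid. We locate $C_n$ in an interval whose length does not depend on $n$.

\begin{theorem}\label{thm:Cn}
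For every $n\ge3$,
\[
n-1\le C_n\le n+5 .
\]
\end{theorem}

For comparison, Kiderlen's characterization gives $c_\Phi\le\frac12(1+\sqrt n)\,w(\Phi B^n)$ for weakly monotone $\Phi$. Our proof of the upper bound in Theorem \ref{thm:Cn} uses test bodies that are not bodies of revolution. We do not determine the exact value of $C_n$.

Minkowski endomorphisms are the $1$-homogeneous members of a larger class.

\begin{definition*}
A map $\Phi:\K^n\to\K^n$ is a \emph{Minkowski valuation} if $\Phi(K\cup L)+\Phi(K\cap L)=\Phi K+\Phi L$ whenever $K\cup L$ is convex. We denote by $\MVal$ the cone of those that are continuous, translation invariant and $SO(n)$-equivariant.
\end{definition*}

\begin{theorem}[Schuster and Wannerer \cite{SW}]\label{thm:SW}
For $\Phi\in\MVal$ there are $c_0,c_n\ge0$ and centered zonal signed measures $\mu_1,\dots,\mu_{n-1}$ such that, for all $K\in\K^n$,
\[
h_{\Phi K}=c_0+\sum_{j=1}^{n-1}S_j(K,\cdot)*\mu_j+c_nV_n(K).
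\]
\end{theorem}

The regularity of the $\mu_j$ has been studied in \cite{Dor,BOM1,Kno,BOM2}, and the weakly monotone members of $\MVal$ were recently classified in \cite{BOM2}. In general the summands above need not be support functions \cite{Dor}, so results for homogeneous valuations cannot be applied term by term. Nevertheless, the Lipschitz estimate extends to the whole cone.

\begin{theorem}\label{thm:val}
There is a constant $M_n$ such that, for all $\Phi\in\MVal$, $R>0$ and convex bodies $K,L\subseteq RB^n$,
\[
\delta_H(\Phi K,\Phi L)\le M_n\,\frac{w(\Phi(RB^n))}{R}\,\delta_H(K,L).
\]
\end{theorem}

Two ingredients of the proof appear in the work of Brauner and Ortega-Moreno \cite{BOM2}: a reduction of the dimension, and a differential inequality characterizing monotonicity. For homogeneous $\Phi$, Theorem \ref{thm:val} can be assembled from these and Theorem \ref{thm:dorrek}. The additional step here is Lemma \ref{lem:degreeone}, which separates the degrees.

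\section{Background Material}

This section fixes notation and recalls standard facts, for which we refer to \cite{SchBook}. The letter $M$ denotes positive constants that depend only on the dimension and may change from line to line.

\medskip
\noindent{\bf 2.1. Analysis on the Sphere.}
Put $N=n-1$, fix a pole $\bar e$, and write points of $\Sp^{n-1}$ as
\[
u=t\bar e+c\,\omega,\qquad c=\sqrt{1-t^2},\qquad \omega\in\Sp^{n-2}\subseteq\bar e^\perp .
\]
The uniform probability measure $\sigma$ is proportional to $c^{N-2}\,dt\,d\omega$. We write $\E$ for the mean over $\omega$, and $\|\cdot\|$ for the maximum norm. \emph{Zonal} means invariant under the rotations fixing $\bar e$. Zonal functions are identified with their profiles on $[-1,1]$, and zonal measures with their images under $u\mapsto t$. A function or measure is \emph{centered} if it is orthogonal to all linear functions.

For a zonal measure $\mu$ and $f\in C(\Sp^{n-1})$, the convolution is given by $(f*\mu)(\rho\bar e)=\int f(\rho u)\,d\mu(u)$ for $\rho\in SO(n)$. For a measure $\nu$ and a continuous profile $g$, we have $(\nu*g)(u)=\int g(u\cdot u')\,d\nu(u')$. Let $\varphi_i$ be the zonal probability density proportional to $(1+t)^i$. Convolution with $\varphi_i$ turns measures into polynomials and preserves support functions. As $i\to\infty$ it tends to the identity, uniformly on each continuous function and weakly on measures.

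For a profile $b$ and $m\ge2$ put
\[
r_1[b]=c^2b''-tb'+b,\qquad r_2[b]=b-tb',\qquad \Box_mb=\frac{r_1[b]+(m-2)\,r_2[b]}{m-1}.
\]
On $\Sp^{m-1}$, the eigenvalues of $D^2b=\nabla^2b+b\,\mathrm{Id}$ are $r_1[b]$, along the meridian, and $r_2[b]$, with multiplicity $m-2$. Thus $\Box_m=\frac1{m-1}\Delta+\mathrm{Id}$. This operator maps the polynomial profiles onto those that are centered on $\Sp^{m-1}$. In terms of the latitude $\phi=\arcsin t$ we have $r_1[b]=b_{\phi\phi}+b$. Differentiation gives
\begin{equation}\label{eq:ode}
(c\,r_2[b])'=-\frac tc\,r_1[b],\qquad (c^{m-1}r_2[b])'=-(m-1)\,t\,c^{m-3}\,\Box_mb .
\end{equation}

For $f\in C[-1,1]$ and $0<|t|<1$, let $\langle f\rangle(t)$ be the mean of $f$ between $t$ and the nearer endpoint $\pm1$, with respect to the weight $|\tau|(1-\tau^2)^{(N-2)/2}$. If $f$ is centered, then $\langle f\rangle$ extends continuously to $t=0$, and on $(-1,1)$
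\begin{equation}\label{eq:cap}
\langle f\rangle=Nc^{-N}\int_t^1\tau(1-\tau^2)^{\frac{N-2}2}f(\tau)\,d\tau,\qquad
(c\langle f\rangle)'=-\frac tc\big(Nf-(N-1)\langle f\rangle\big).
\end{equation}
These means underlie Firey's description of the area measures of bodies of revolution \cite{Fir}. By \eqref{eq:ode}, a polynomial $b$ satisfies
\begin{equation}\label{eq:firey}
r_2[b]=\langle\Box_nb\rangle,\qquad r_1[b]=N\,\Box_nb-(N-1)\langle\Box_nb\rangle .
\end{equation}
The same holds with any $m\ge2$ in place of $n$, and $m-1$ in place of $N$.

\medskip
\noindent{\bf 2.2. Convex Bodies.}
We have $\delta_H(K,L)=\|h_K-h_L\|$, $w(K)=2\int h_K\,d\sigma$ and $\operatorname{diam}K\le M\,w(K)$. Two bodies have the same Steiner point if and only if $h_K-h_L$ is centered. A smooth function $h$ is a support function if and only if $D^2h\ge0$. In that case the area measure $S_j$ of the body has as density $s_j$ the $j$th normalized elementary symmetric function of the eigenvalues of $D^2h$.

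If $f$ is smooth, then $R+f$ is a support function for large $R$. Hence an endomorphism $\Phi$ with generating measure $\mu$ satisfies
\begin{equation}\label{eq:TV}
c_\Phi=\|\mu\|_{\TV},\qquad w(\Phi B^n)=2\mu(\Sp^{n-1}).
\end{equation}

We also need the reduction formula for mixed area measures, a consequence of \cite[Theorem 5.3.1]{SchBook}. If $F$ is an $m$-dimensional subspace and $Q$ a unit cube in $F^\perp$, then
\begin{equation}\label{eq:reduction}
\binom{n-1}{n-m}S(Q[n-m],K_1,\dots,K_{m-1},\cdot)=S^F(K_1|F,\dots,K_{m-1}|F,\cdot),
\end{equation}
where $S^F$ is the mixed area measure relative to $F$.

\section{Minkowski Endomorphisms}

In this section we prove Theorem \ref{thm:sharp}, Corollary \ref{cor:monotone} and Theorem \ref{thm:Cn}. Fix a unit vector $v\perp\bar e$ and put $\omega_v=\omega\cdot v$. Let $X$ be the vector field generating the rotations $\rho_s$ of the plane spanned by $\bar e$ and $v$. With a function $h$ that is $C^2$ away from the poles we associate the profiles
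\[
Z_h=\E\big[(X^2+1)h\big],\qquad a=\E h,\qquad b=N\,\E[\omega_v^2h],\qquad \zeta=\frac{b-a}{c^2}.
\]

\begin{lemma}\label{lem:criterion}
A centered zonal measure $\mu$ generates a Minkowski endomorphism if and only if $\int Z_h\,d\mu\ge0$ for all smooth support functions $h$. Moreover, for every $h$ that is $C^2$ away from the poles, we have on $(-1,1)$
\begin{align}
Z_h&=\Box_nb-tc^2\zeta'+\big((N+2)t^2-2\big)\zeta,\label{eq:Z}\\
Ntc^{N-2}Z_h&=-\big(c^N(r_2[b]+Nt^2\zeta)\big)'.\label{eq:Zint}
\end{align}
\end{lemma}

\begin{proof}
For smooth $h$, differentiating $(h*\mu)(\rho_s\bar e)=\int h(\rho_su)\,d\mu(u)$ twice shows that $D^2(h*\mu)_{\bar e}(v,v)=\int Z_h\,d\mu$. The group $SO(n)$ is transitive on orthonormal pairs, and smooth support functions are dense among all support functions. This proves the first claim.

For a profile $g\in C_c^\infty(-1,1)$ we have $(X^2+1)g=c^2\omega_v^2g''-tg'+g$. Since $X^2$ is symmetric,
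\[
\int Z_h\,g\,c^{N-2}dt=\int\Big(\frac{c^2}{N}\,b\,g''+a\,(g-tg')\Big)c^{N-2}dt .
\]
Hence $c^{N-2}Z_h=\frac1N(c^Nb)''+(tc^{N-2}a)'+c^{N-2}a$. Inserting $a=b-c^2\zeta$ gives \eqref{eq:Z}. Then \eqref{eq:Zint} follows from \eqref{eq:ode}.
\end{proof}

All upper bounds will come from the following construction of test bodies with prescribed $Z_h$.

\begin{lemma}\label{lem:test}
Let $Z\in C[-1,1]$ be centered and $\zeta\in C^2[-1,1]$. Let $\chi\in C^2(\Sp^{n-2})$ satisfy $\E\chi=-1$ and $\E[\omega_v^2\chi]=0$. Put
\begin{align*}
R_1&=NZ-(N-1)\langle Z\rangle+N\big(tc^2\zeta'+(2-3t^2)\zeta\big),\qquad R_2=\langle Z\rangle-Nt^2\zeta,\\
H_{11}&=R_1+\big(c^4\zeta''-5tc^2\zeta'+(3t^2-1)\zeta\big)\chi,\qquad H_{12}=(c^2\zeta'-t\zeta)\nabla\chi,\\
H_{22}&=\big(R_2+((1+t^2)\zeta-tc^2\zeta')\chi\big)\mathrm{Id}+\zeta\,\nabla^2\chi .
\end{align*}
If the symmetric matrix $H$ with these blocks is positive semidefinite for all $t\in(-1,1)$ and all $\omega$, then $\int Z\,d\mu\ge0$ for every generating measure $\mu$.
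\end{lemma}

For $\zeta=0$ the choice of $\chi$ is immaterial, and it suffices that $R_1,R_2\ge0$.

\begin{proof}
Let $b$ solve the linear equation $r_1[b]=R_1$ on $(-1,1)$ with $b(0)=\langle Z\rangle(0)$. By \eqref{eq:ode} and \eqref{eq:cap}, the functions $c\,r_2[b]$ and $cR_2$ have the same derivative. They agree at $0$, so $r_2[b]=R_2$. Since $b_{\phi\phi}+b$ is bounded, $b$ extends continuously to $[-1,1]$. Define
\[
h=b(t)+c^2\zeta(t)\chi(\omega).
\]
Then $N\E[\omega_v^2h]=b$ and $\E h=b-c^2\zeta$, so \eqref{eq:Z} gives $Z_h=Z$.

Put $\eta=c^2\zeta$. In the metric $d\phi^2+c^2d\omega^2$, the blocks of $D^2(\eta\chi)$ with respect to an orthonormal frame are
\[
r_1[\eta]\chi,\qquad (\eta/c)_\phi\nabla\chi,\qquad r_2[\eta]\chi\,\mathrm{Id}+c^{-2}\eta\,\nabla^2\chi .
\]
Thus $D^2h=H\ge0$ away from the poles. The $1$-homogeneous extension of $h$ is continuous, and every segment in $\R^n$ is a limit of segments missing the axis $\R\bar e$. Therefore $h$ is a support function.

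Replacing $\mu$ by the generating measures $\mu*\varphi_i$, we may assume that $d\mu=g\,d\sigma$ with $g$ smooth. Lemma \ref{lem:criterion} and uniform approximation give $\int h\,(X^2+1)g\,d\sigma\ge0$. The function $h$ is Lipschitz, $H$ is bounded, and almost every orbit of $\rho_s$ avoids the poles. We may therefore integrate by parts along the orbits, which yields $\int Z\,d\mu\ge0$.
\end{proof}

The lower bounds rest on the next lemma. Let $\nu$ be the zonal probability measure $\frac N2|t|\,c^{N-2}dt$. Up to a factor, convolution with $\nu$ is the cosine transform.

\begin{lemma}\label{lem:budget}
Let $h=h_K$ be a smooth support function. Then $r_1[b]\ge0$ and
\begin{equation}\label{eq:budget}
\int Z_h\,d\nu=\int_0^1r_1[b]\,\frac tc\,dt=\int_{-1}^0r_1[b]\,\frac{|t|}c\,dt .
\end{equation}
For every compact interval $I\subseteq(-1,1)$ there is a constant $M_I$, independent of $K$, such that $Y_h=Z_h-\frac1Nr_1[b]$ satisfies $\int_I|Y_h'|\,dt\le M_I\,w(K)$.
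\end{lemma}

\begin{proof}
Both $r_1[a]$ and $r_1[b]$ are averages of $h_{\phi\phi}+h\ge0$ with non-negative weights. As $t\to\pm1$ we have $b-a\to0$, since $N\E\omega_v^2=1$. We also have $c\,r_2[b]=cb-tb_\phi\to0$, since $h$ is $C^1$ and $\omega_v^2$ is even in $\omega$. Integrating \eqref{eq:Zint} and the first identity in \eqref{eq:ode} over $(0,1)$ and $(-1,0)$ now shows that all three terms in \eqref{eq:budget} equal $b(0)$.

Translating $K$ does not change $Y_h$, so let $0\in K$. Then $h$ and its gradient are bounded by $M\,w(K)$. Hence $a,b,a_\phi,b_\phi$ are bounded by $M\,w(K)$, and so are the integrals of the non-negative functions $a_{\phi\phi}+a$ and $b_{\phi\phi}+b$. Consequently $\int_I(|a''|+|b''|)\,dt$ is at most a constant times $w(K)$. By \eqref{eq:Z}, $Y_h$ is a linear combination of $a,a',b,b'$ with coefficients that are smooth on $(-1,1)$. This proves the estimate.
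\end{proof}

We now prove Theorem \ref{thm:sharp} in terms of generating measures.

\begin{theorem}\label{thm:measures}
{\rm(a)} If $\mu$ is a generating measure and $f\in C(\Sp^{n-1})$ is centered, then
\[
\Big|\int f\,d\mu\Big|\le(2n-3)\,\mu(\Sp^{n-1})\,\|f\|.
\]
{\rm(b)} For every $\varepsilon>0$ there are generating measures $\mu,\mu'$ of total mass one, with $\mu$ even, such that
\[
\|\mu\|_{\TV}>2n-3-\varepsilon,\qquad \|\mu'\|_{\TV}>2n-2-\varepsilon .
\]
\end{theorem}

\begin{proof}
(a) We may assume that $f$ is zonal and $\|f\|\le1$. Apply Lemma \ref{lem:test} with $\zeta=0$ and $Z=2N-1\pm f$. Both $Z$ and $\langle Z\rangle$ take values in $[2N-2,2N]$. Hence $R_2\ge0$ and $R_1\ge N(2N-2)-(N-1)2N=0$. Thus $\int(2N-1\pm f)\,d\mu\ge0$, and $2N-1=2n-3$.

(b) Let $\kappa$ be either the constant $\frac12$ or the indicator function of $(-1,0)$. Fix $I=[-t_0,t_0]$ with $0<t_0<1$, and let $\beta$ be the measure $N\kappa(t)\frac{|t|}{c}\,dt$ restricted to $I$. For both choices of $\kappa$, Lemma \ref{lem:budget} gives
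\begin{equation}\label{eq:spend}
\frac1N\int r_1[b]\,d\beta\le\int Z_h\,d\nu
\end{equation}
for all smooth support functions $h=h_K$.

Divide $I$ into $k$ equal intervals $I_i$ with midpoints $t_i$, and put
\[
\eta_k=\sum_{i=1}^k\beta(I_i)\,\delta_{t_i}-\beta,\qquad \varepsilon_k=\max_i\beta(I_i).
\]
The distribution function of $\eta_k$ vanishes outside $I$ and has modulus at most $\varepsilon_k$, and $\varepsilon_k\to0$. Integration by parts gives $|\int Y_h\,d\eta_k|\le\varepsilon_kM_I\,w(K)$ and $|\int t\,d\eta_k|\le2\varepsilon_k$. Since $r_1[b]\ge0$, we obtain from \eqref{eq:spend}
\[
\int Z_h\,d(\nu+\eta_k)\ge\int Z_h\,d\nu-\frac1N\int r_1[b]\,d\beta+\int Y_h\,d\eta_k\ge-\varepsilon_kM_I\,w(K).
\]
As in Dorrek's construction \cite{Dor}, the error is absorbed by a multiple of $K\mapsto w(K)B^n$. Indeed, the symmetry of $X^2$ gives $\int Z_h\,d\sigma=\frac12w(K)$ and $\int Z_h\,t\,d\sigma=0$. By Lemma \ref{lem:criterion}, the centered measure
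\[
\mu_k=\nu+\eta_k+2\varepsilon_kM_I\,\sigma-n\Big(\int t\,d\eta_k\Big)t\,\sigma
\]
therefore generates a Minkowski endomorphism.

The total mass of $\mu_k$ tends to $1$. The point masses are singular to the other terms, so
\[
\|\mu_k\|_{\TV}\longrightarrow\beta(I)+\|\nu-\beta\|_{\TV}\qquad(k\to\infty).
\]
Now let $t_0\to1$. Then $\beta(I)\to N$ for both choices of $\kappa$. If $\kappa=\frac12$, then $\mu_k$ is even and $\beta\ge\nu$ on $I$, so $\|\nu-\beta\|_{\TV}\to N-1$. In the other case $\beta\ge\nu$ on $I\cap(-1,0)$ and $\beta$ vanishes on $(0,1)$, so $\|\nu-\beta\|_{\TV}\to(N-\frac12)+\frac12=N$. The two resulting limits are $2N-1=2n-3$ and $2N=2n-2$. Normalizing the total mass finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} and Corollary \ref{cor:monotone}]
Let $f=h_L-h_K$ be centered. Part (a), applied to the rotations of $f$, together with \eqref{eq:TV} gives the inequality of Theorem \ref{thm:sharp}. If $\Phi$ is even, then so is $\mu$, and an arbitrary $f$ may be replaced by its even part, which is centered. If $K\subseteq L$, apply (a) to $f-\frac12\|f\|$, whose norm is at most $\frac12\|f\|$. This gives $f*\mu\ge-(n-2)\,\mu(\Sp^{n-1})\|f\|$, which is the inclusion in the corollary.

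For sharpness, take the even measure $\mu$ from (b) and a smooth even $f$ with $\|f\|\le1$ and $\int f\,d\mu<-(2n-3-\varepsilon)$. Let $K=RB^n$ with $R$ large. The choice $h_L=R+f$ shows that the constant in the theorem is optimal. The choice $h_L=R+\frac12(1+f)$ does the same for the corollary.
\end{proof}

By \eqref{eq:TV}, the measures $\mu'$ show that $C_n\ge n-1$. The other half of Theorem \ref{thm:Cn} reads as follows.

\begin{theorem}\label{thm:upper}
Every generating measure satisfies $\|\mu\|_{\TV}\le(2n+10)\,\mu(\Sp^{n-1})$.
\end{theorem}

\begin{proof}
Put $C=N+\frac{11}2$. We show that $\int(C+f)\,d\mu\ge0$ for every continuous $f:[-1,1]\to[0,1]$. The negative part of $\mu$ then has mass at most $C\mu(\Sp^{n-1})$, and the claim follows since $2C+1=2n+10$.

Choose $\lambda$ such that $Z=C+f+\lambda t$ is centered. As $\mu$ is centered, we have to prove that $\int Z\,d\mu\ge0$. The class of generating measures is invariant under $t\mapsto-t$, so we may assume $\lambda\ge0$. We will verify the hypothesis of Lemma \ref{lem:test}, and by continuity we may take $t\ne0$.

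\medskip
\noindent\emph{Step 1: the linear term.} Integration by parts gives
\[
\langle Z\rangle=C+\langle f\rangle+\lambda t+\lambda\sgn(t)J,
\]
where
\[
J=c^{-N}\int_{|t|}^1(1-\tau^2)^{N/2}d\tau=\frac{c^2}2\int_0^1\frac{y^{N/2}\,dy}{\sqrt{1-c^2y}} .
\]
Put $x=\sqrt N\,t$ and $J_0=J(0)$. The second expression for $J$ yields
\begin{equation}\label{eq:J}
\frac{\sqrt N\,c^2}{(N+2)\sqrt{x^2+2}}\le J\le\min\Big\{J_0,\frac{c^2}{(N+2)|t|}\Big\}.
\end{equation}
Here the lower bound is Jensen's inequality for the density $\frac{N+2}2y^{N/2}$, whose mean is $\frac{N+2}{N+4}$. Moreover, $J_0$ is the Wallis integral $\int_0^{\pi/2}\cos^{N+1}\phi\,d\phi$, so $J_0^2\ge\frac{\pi}{2(N+2)}$.

Continuity of $\langle Z\rangle$ at $0$ means that
\[
\Lambda:=2\lambda J_0=\langle f\rangle(0-)-\langle f\rangle(0+)\le1 .
\]
In particular $\lambda J\le\frac12$. For $t>0$ we have $\langle f\rangle(0+)\ge c^N\langle f\rangle(t)$, and therefore
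\begin{equation}\label{eq:Lambda}
\Lambda\le(1-c^N)+(1-\langle f\rangle(t))\le\frac{x^2}2+1-\langle f\rangle(t).
\end{equation}

If $N\le14$, take $\zeta=0$. Then $\lambda<2$, so $R_2\ge C-\lambda>0$, and
\[
R_1=C+Nf-(N-1)\langle f\rangle+\lambda t-(N-1)\lambda\sgn(t)J\ge\tfrac{13}2-\max\big\{\tfrac{N-1}2,\lambda\big\}\ge0 .
\]
This settles the case $N\le14$. From now on let $N\ge15$. Then
\[
\ell:=\frac{\lambda}{\sqrt N}=\Lambda\ell_0,\qquad \ell_0:=\frac1{2\sqrt NJ_0}\le\sqrt{\frac{N+2}{2\pi N}}\le0.425 .
\]

\medskip
\noindent\emph{Step 2: the choice of $\chi$.} Let $k=N/2$, $y=\omega_v^2$ and
\[
\chi=2-\gamma(1-y)^{k/2},\qquad \gamma=3/\E(1-y)^{k/2}.
\]
Then $\E\chi=-1$. The identity $\E[y(1-y)^{k/2}]=\frac1{k+N}\E(1-y)^{k/2}$ gives $\E[y\chi]=0$. By Jensen's and Bernoulli's inequalities, $\E(1-y)^{k/2}\ge(1-\frac1N)^{N/4}\ge\frac34$, so $\gamma\le4$.

We have $|\nabla\chi|^2=\gamma^2k^2y(1-y)^{k-1}$, and the eigenvalues of $\nabla^2\chi$ are
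\[
\gamma k(1-y)^{k/2-1}(1-ky)\qquad\text{and}\qquad-\gamma k\,y(1-y)^{k/2-1}.
\]
For $k\ge7$, maximizing over $y\in[0,1]$ gives
\begin{gather*}
ky(1-y)^{k-1}\le(1-\tfrac1k)^{k-1}\le0.4,\qquad y(1-y)^{k/2-1}\le\tfrac2k,\\
(ky-1)(1-y)^{k/2-1}\le2(1-\tfrac1k)^{k/2}(1-\tfrac2k)^{k/2-1}\le2e^{-1/2}(\tfrac57)^{5/2}\le0.55 .
\end{gather*}
Consequently
\begin{equation}\label{eq:chi}
|\chi|\le2,\qquad|\nabla\chi|^2\le3.2N,\qquad-1.1N\,\mathrm{Id}\le\nabla^2\chi\le2N\,\mathrm{Id}.
\end{equation}

\medskip
\noindent\emph{Step 3: the choice of $\zeta$.} Put $p=3/\sqrt{x^2+9}$ and $q=x/\sqrt{x^2+9}$, so that $p^2+q^2=1$ and $xp=3q$. Let
\[
\zeta(t)=z(x),\qquad z=\frac\ell3\,pq+\frac35\,\frac{p^2}{1+p}.
\]
Primes on $p,q,z$ denote derivatives in $x$. From $p'=-p^2q/3$ and $q'=p^3/3$ we get
\begin{align*}
z'&=\frac\ell9\,p^2(p^2-q^2)-\frac15\,\frac{p(2+p)}{(1+p)^2}\,p^2q,\\
xz'&=\frac\ell3\,pq(1-2q^2)-\frac{3p}5\,\frac{p(1-p)(2+p)}{1+p},\\
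z''&=\frac{2\ell}{27}\,p^3(4q^3-3q)+\frac{p^3}{15}\Big(\frac{6p(1-p)}{1+p}-\frac{3p^4}{(1+p)^2}\Big).
\end{align*}
With $G=\frac13pq(1+2p^2)$, it follows that
\begin{equation}\label{eq:zid}
xz'+2z=\ell G+\tfrac35p^3,\qquad \ell x-x^2z=3\ell pq-\tfrac{27}5(1-p).
\end{equation}
We use the elementary bounds $|pq|\le\frac12$, $pq^2\le0.385$, $|4q^3-3q|\le1$, $|q(6-10q^2)|\le4$ and
\[
\frac{p(2+p)}{(1+p)^2}\le\frac34,\qquad\frac{p(1-p)(2+p)}{1+p}\le\frac12,\qquad\frac{6p(1-p)}{1+p}\le1.03 .
\]
Together with $0\le\ell\le0.425$, they give
\begin{equation}\label{eq:zbounds}
\begin{gathered}
-0.08\le z\le0.38,\qquad|z|\le0.45p,\qquad|xz'|\le0.45p,\\
|5xz'+z|\le2.1p,\qquad z'^2\le0.02p^3,\qquad|z''|\le0.11p^3 .
\end{gathered}
\end{equation}

\medskip
\noindent\emph{Step 4: bounds for $R_1$ and $R_2$.} The contribution of $\zeta$ to $R_1$ is $Nc^2(xz'+2z)-x^2z$. Put
\[
U=\tfrac{13}2+\ell x-x^2z,\qquad T=(N-1)\big(1-\langle f\rangle-\lambda\sgn(t)J\big)+Nc^2\ell G .
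\]
By \eqref{eq:zid}, we have $U\ge0.46+5.4p$ and
\[
R_1=Nf+U+T+\tfrac35Nc^2p^3,\qquad R_2=N-1+U+\langle f\rangle+\lambda\sgn(t)J .
\]
We claim that
\begin{equation}\label{eq:T}
T\ge-\tfrac14Nc^2p^3-\ell .
\end{equation}

Let $t<0$. By \eqref{eq:J} and $N(N-1)\ge(N-3)(N+2)$, we have $(N-1)\lambda J\ge(N-3)\ell c^2p/3$. Since $1-|q|\ge p^2/2$,
\[
T\ge Nc^2\,\frac{\ell p}3\big(1-|q|(1+2p^2)\big)-\ell\ge-\frac\ell2Nc^2p^3-\ell ,
\]
which gives \eqref{eq:T}.

Let $t>0$. Then $G\ge0$, so $T\ge(N-1)(1-\langle f\rangle-\Lambda D)$, where $D$ is the positive part of $\frac{J}{2J_0}-\ell_0c^2G$. By \eqref{eq:J}, we have $D\le\frac12$ and $D\le\ell_0c^2(\frac1x-G)_+$. Moreover,
\[
x^2\Big(\frac1x-G\Big)=p^4x\Big(1-\frac{x^2}9\Big)\le\frac2{\sqrt3}\,p^3 .
\]
Now \eqref{eq:Lambda} gives $T\ge-Nx^2D/2\ge-\frac{\ell_0}{\sqrt3}Nc^2p^3$. As $\ell_0/\sqrt3<\frac14$, this proves \eqref{eq:T}. We conclude that
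\begin{equation}\label{eq:R}
R_1\ge0.35Nc^2p^3+5.4p,\qquad R_2\ge N-1.04+5.4p .
\end{equation}

\medskip
\noindent\emph{Step 5: positivity of $H$.} By \eqref{eq:chi}, \eqref{eq:zbounds} and \eqref{eq:R},
\[
H_{22}\ge\big(N-1.04+5.4p-2.7p-0.418N\big)\mathrm{Id}\ge\tfrac N2\,\mathrm{Id}.
\]
The coefficient of $\chi$ in $H_{11}$ equals $Nc^4z''-c^2(5xz'+z)+2t^2z$. Its modulus is at most $0.11Nc^2p^3+2.1p$, so
\[
H_{11}\ge0.13Nc^2p^3+1.2p .
\]
Finally, by the Cauchy--Schwarz inequality,
\[
\tfrac2N|H_{12}|^2\le6.4\big(\sqrt Nc^2z'-tz\big)^2\le6.4\big(Nc^2z'^2+z^2\big)\le0.128Nc^2p^3+1.1p\le H_{11}.
\]
Hence $H\ge0$, and Lemma \ref{lem:test} applies.
\end{proof}

\section{Minkowski Valuations}

It remains to prove Theorem \ref{thm:val}. For $2\le m\le n$, consider maps $\Psi:\K^m\to\K^m$ of the form
\begin{equation}\label{eq:poly}
h_{\Psi K}=c_0+\sum_{i=1}^{m-1}S_i(K,\cdot)*g_i+c_mV_m(K),
\end{equation}
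with polynomial profiles $g_i$. Averaging over the sphere gives
\begin{equation}\label{eq:width}
w(\Psi K)=\sum_{i=0}^m\alpha_iV_i(K),\qquad\alpha_m=2c_m ,
\end{equation}
where the $V_i$ are the intrinsic volumes. Large dilates of an $i$-dimensional body show that $\alpha_i\ge0$. Hence $0\le\alpha_i\le M\,w(\Psi B^m)$ for all $i$. In this section $\|\cdot\|_1$ is the norm of $L^1(\Sp^{m-1})$.

\begin{lemma}\label{lem:degreeone}
If $\Psi$ is of the form \eqref{eq:poly}, then $\|\Box_mg_1\|_1\le M\,w(\Psi B^m)$.
\end{lemma}

\begin{proof}
Put $G_i=\Box_mg_i$, $W=w(\Psi B^m)$ and $\Gamma=\sum_i\|G_i\|_1<\infty$. For every $K\in\K^m$,
\[
P(K):=c_0+\sum_{i=1}^{m-1}\int G_i\,dS_i(K,\cdot)+c_mV_m(K)=\Box_mh_{\Psi K}(\bar e)\ge0 .
\]
For $\tau\in[1,2]$ we have $P(\tau B^m)=\frac12w(\Psi(\tau B^m))\le MW$.

Let $Z$ be a centered polynomial profile with $\|Z\|\le1$, and let $b$ be a polynomial with $\Box_mb=Z$. By \eqref{eq:firey}, the eigenvalues of $D^2b$ have modulus at most $2m-3$. For $0<\varepsilon\le\frac1{2m}$, the function $\tau+\varepsilon b$ is therefore the support function of a body $K$ with principal radii in $(0,3)$. This body satisfies $V_m(K)\le M$ and
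\[
|s_i(K,\cdot)-\tau^i-i\tau^{i-1}\varepsilon Z|\le M\varepsilon^2 .
\]
Hence
\[
0\le P(K)\le MW+\varepsilon\int Z\sum_ii\tau^{i-1}G_i\,du+M\varepsilon^2\Gamma .
\]
The $G_i$ are centered, and the projection onto the centered functions is bounded in the maximum norm. Varying $Z$, we obtain
\[
\Big\|\sum_ii\tau^{i-1}G_i\Big\|_1\le M\Big(\frac W\varepsilon+\varepsilon\Gamma\Big),\qquad\tau\in[1,2].
\]
Interpolation at $m-1$ fixed values of $\tau$ recovers each $G_i$. Thus $\Gamma\le M(W/\varepsilon+\varepsilon\Gamma)$, with $M$ independent of $\varepsilon$. Choosing $\varepsilon$ so small that $M\varepsilon\le\frac12$ bounds $\Gamma$ by a dimensional multiple of $W$.
\end{proof}

The monotonicity statement in the next proof is contained in \cite[Theorem C]{BOM2}. We include a short argument for it.

\begin{lemma}\label{lem:lip}
Let $1\le j\le n-1$ and $m=n-j+1$. Let $g$ be a polynomial profile and $\psi(K)=\int g\,dS_j(K,\cdot)$ for $K\in\K^n$. Then, for $K,L\subseteq B^n$,
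\[
|\psi(K)-\psi(L)|\le M\,\|\Box_mg\|_1\,\delta_H(K,L).
\]
\end{lemma}

\begin{proof}
Suppose first that $G=\Box_mg\ge0$. Write $r_i=r_i[g]$. By \eqref{eq:firey} in dimension $m$,
\begin{equation}\label{eq:r2}
0\le r_2\le Mc^{1-m}\|G\|_1 .
\end{equation}

We show that $\psi$ is monotone. Let $K\subseteq L$ have smooth support functions, and put $K_\tau=(1-\tau)K+\tau L$. By the symmetry of mixed volumes, $\frac{d}{d\tau}\psi(K_\tau)$ is a positive multiple of
\[
\int(h_L-h_K)\tr(A\,D^2g)\,du,
\]
where $A$ is the gradient of the elementary symmetric function $e_j$ at the matrix $D^2h_{K_\tau}$. The eigenvalues of $A$ lie between $0$ and $e_{j-1}(D^2h_{K_\tau})$, and their sum is $(m-1)\,e_{j-1}(D^2h_{K_\tau})$. If $A_{11}$ is the entry of $A$ in the meridian direction, then
\[
\tr(A\,D^2g)=(m-1)A_{11}G+\big(\tr A-(m-1)A_{11}\big)r_2\ge0 .
\]
So $\psi(K)\le\psi(L)$, and by approximation this holds for all $K\subseteq L$. In particular $\psi\ge0$.

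For $L\subseteq B^n$, the polynomial $\tau\mapsto\psi(L+\tau B^n)$ has degree at most $j$ and maps $[0,2]$ into $[0,3^j\psi(B^n)]$. Its derivative on $[0,2]$ is therefore at most $M\psi(B^n)$. Since $K\subseteq L+\delta_H(K,L)B^n$, we get $\psi(K)-\psi(L)\le M\psi(B^n)\,\delta_H(K,L)$, and likewise with $K$ and $L$ exchanged. Finally,
\[
\psi(B^n)=\int_{\Sp^{n-1}}\Box_ng\,du=\frac1{n-1}\int_{\Sp^{n-1}}\big((m-1)G+(j-1)r_2\big)\,du\le M\|G\|_1 .
\]
Here we used $c^{n-3}\le c^{m-3}$, the bound \eqref{eq:r2}, and $\int_{-1}^1c^{j-3}dt<\infty$ for $j\ge2$.

For general $G\ne0$, choose a polynomial profile that is at least $|G|$ and has norm at most $2\|G\|_1$. Adding a non-negative multiple of $1+t$ or $1-t$, we obtain a polynomial $G^*\ge|G|$ that is centered on $\Sp^{m-1}$ and satisfies $\|G^*\|_1\le M\|G\|_1$. Let $g^*$ be a polynomial with $\Box_mg^*=G^*$. The first case applies to $g^*+g$ and $g^*-g$, and subtraction gives the claim.
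\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:val}]
Replacing $\Phi$ by $K\mapsto\Phi(RK)$, we may assume that $R=1$. Convolving $h_{\Phi K}$ with $\varphi_i$ preserves mean widths and approximates $\Phi K$. By Theorem \ref{thm:SW}, we may therefore assume that $\Phi$ has the form \eqref{eq:poly}, with $m=n$ and polynomial profiles $g_1,\dots,g_{n-1}$. Put $W=w(\Phi B^n)$.

Fix $1\le j\le n-1$, and let $m=n-j+1$. Let $F\ni\bar e$ be an $m$-dimensional subspace and $Q$ a unit cube in $F^\perp$. As in \cite{PS}, we add large multiples of $Q$. Let $K\subseteq F$. Since $\dim Q=j-1$, multilinearity and \eqref{eq:reduction} show that, as $\lambda\to\infty$,
\[
\lambda^{1-j}S_i(K+\lambda Q,\cdot)\longrightarrow
\begin{cases}
\gamma_i\,S^F_{i-j+1}(K,\cdot),&i\ge j-1,\\
0,&i<j-1,
\end{cases}
\]
where $\gamma_i>0$ depends only on $n,i,j$. Also $\lambda^{1-j}V_n(K+\lambda Q)=V_m(K)$. Consequently
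\[
\Psi K=\lim_{\lambda\to\infty}\lambda^{1-j}\,\Phi(K+\lambda Q)|F
\]
exists and defines a map of the form \eqref{eq:poly} on the convex bodies in $F$. Its profile in degree one is $\gamma_jg_j$.

For $\lambda\ge1$, all intrinsic volumes of $(B^n\cap F)+\lambda Q$ are at most $M\lambda^{j-1}$. By \eqref{eq:width}, the body $\Psi(B^n\cap F)$ thus has diameter at most $MW$. Lemma \ref{lem:degreeone} now gives $\|\Box_mg_j\|_1\le MW$. By Lemma \ref{lem:lip}, the functional $K\mapsto\int g_j\,dS_j(K,\cdot)$ is Lipschitz on the convex bodies in $B^n$, with constant at most $MW$.

This holds for every $j$. It also holds for the term $c_nV_n$, since $c_n\le MW$. Summing, we get
\[
|h_{\Phi K}(\bar e)-h_{\Phi L}(\bar e)|\le MW\,\delta_H(K,L),\qquad K,L\subseteq B^n .
\]
By equivariance, the same bound holds in every direction.
\end{proof}

\end{document}
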